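\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hG}{\hat{G}}
\newcommand{\Neq}[1]{\langle #1\rangle_{\mathrm{neq}}}
\newcommand{\Vac}[1]{\langle #1\rangle_{\mathrm{vac}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

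\title{Inhomogeneous Conformal Field Theory in Infinite Volume:\\ Universality Is Equivalent to Cardy's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recipe of Moosavi expresses non-equilibrium expectations in a conformal field theory (CFT) with position-dependent velocity, temperature, and chemical potential through equilibrium expectations on a circle. The latter are in general unknown. We determine exactly when they can be replaced, in the infinite-volume limit, by vacuum expectations that depend only locally on the profiles: this holds for all local operators if and only if the free energy obeys Cardy's formula to leading order. Neither rationality nor modular invariance is assumed, and the convergence is in norm on bounded local observables. If Cardy's formula holds up to a non-zero prefactor, we obtain an explicit finite-volume error bound, uniform in the profiles. For a modular-invariant partition function, it decays exponentially at the optimal rate. The results also cover the sine-square deformation, for which the original recipe is undefined. The proofs use reflection positivity in the spatial direction and a compactness theorem for states of bounded local energy.
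\end{abstract}

\section{Introduction}

Conformal field theory (CFT) in 1+1 dimensions is one of the few settings where an interacting quantum system can be followed exactly far from equilibrium \cite{BD,GLM,GK}. This remains true when the propagation velocity depends on position, as in effective descriptions of trapped gases and deformed spin chains \cite{DSVC,Kat}.

Moosavi \cite{M} considered a unitary Minkowskian CFT with a $\mathrm{U}(1)$ current on a circle of length $L$. The dynamics and the initial state are given by
\begin{equation}\label{HG}
H=\int_0^L\dd x\,v(x)[T_++T_-](x),\qquad
G=\int_0^L\dd x\,\beta(x)\bigl\{v[T_++T_-]-\mu[J_++J_-]\bigr\}(x),
\end{equation}
through $\cO(t)=\ee^{\ii Ht}\cO\ee^{-\ii Ht}$ and $\Neq{\cO}=\Tr[\ee^{-G}\cO]/\Tr[\ee^{-G}]$. The profiles $v>0$, $\beta>0$, and $\mu$ are smooth and periodic. The main result, \cite[Proposition~3.1]{M}, is the identity
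\begin{equation}\label{old}
\Neq{\cO_1(t_1)\ldots\cO_n(t_n)}=\langle\tilde\cO_1(t_1)\ldots\tilde\cO_n(t_n)\rangle_0 ,
\end{equation}
where the $\tilde\cO_j$ are explicit and $\langle\cdots\rangle_0$ is a homogeneous Gibbs state with certain constants $v_0,\beta_0,\mu_0$.

The r.h.s.\ of \eqref{old} is a correlation function on a torus. It depends on the whole operator content of the theory and on the profiles along the whole circle. Explicit results need a second step, in which $L\to\infty$ and $v_0,\beta_0,\mu_0$ are expected to drop out \cite[Remark~4.1]{M}. In \cite{GLM,M}, this step is taken for $T_\pm$ and $J_\pm$ using modular invariance, and for the Luttinger fermions using an exact solution. For other fields, the customary argument exchanges space and imaginary time. It therefore assumes that all torus correlation functions are modular covariant.

One can also work directly on the line, as in \cite{HL}. There, every conformal net has a \emph{geometric} equilibrium state, obtained from the vacuum by the exponential map. Camassa, Longo, Tanimoto, and Weiner proved that it is the only equilibrium state in a completely rational theory, and that other theories can have many \cite{CLTW1,CLTW2}. This leaves open which of them, if any, is the limit of the states on the circle. General constructions by such limits \cite{BJ} do not even guarantee that the limit points are locally normal.

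In this paper, we find the necessary and sufficient condition for the second step, for all local operators at once.

\subsection{A recipe in terms of vacuum expectations}

The profiles define a conformal and a gauge transformation $\cO\mapsto\check\cO$, given in \eqref{check}, which involves only their values where $\cO$ is localized. The recipe to be proved is
\begin{equation}\label{new}
\lim\,\Neq{\cO_1(t_1)\ldots\cO_n(t_n)}=\Vac{\check\cO_1(t_1)\ldots\check\cO_n(t_n)} ,
\end{equation}
with a vacuum expectation on the r.h.s. The limit is that of large \emph{optical length} $\ell=\int_0^L\dd x/(v\beta)=L/(v_0\beta_0)$. It includes $L\to\infty$, and also limits at fixed $L$ in which $v(x)$ develops a zero. The condition will be Cardy's formula \cite{Cardy} in its weakest form,
\begin{equation}\label{cardy}
\log\Tr\bigl[\ee^{-\beta_0(H_0-\mu_0Q)}\bigr]=\Bigl(\frac{\pi c}{6}+\frac{\kappa(\beta_0\mu_0)^2}{2\pi}\Bigr)\ell+o(\ell)
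\end{equation}
at fixed $\beta_0\mu_0$. Here $H_0$ is $H$ with $v(x)=v_0$, $Q$ is the total charge, and $c$ and $\kappa$ are the central charges of the Virasoro and current algebras.

\subsection{Summary of results and methods}

For a CFT obeying the standard axioms in Sect.~\ref{S2}, we prove the following.
\begin{enumerate}[label=(\roman*)]
\item The recipe \eqref{new} holds for all local operators if and only if \eqref{cardy} holds. The convergence is then in norm on bounded local observables.
\item If the remainder in \eqref{cardy} is bounded at $\mu_0=0$, the recipe holds for all chemical potentials. Its finite-volume error is bounded explicitly by the partition function.
\item If the partition function is modular invariant, the error is $O(\ee^{-2\pi\Delta_1\ell})$, where $\Delta_1$ is the lowest non-zero scaling dimension. This rate is attained in every interval.
\end{enumerate}
The hypotheses concern only the spectrum of energy and charge. There are theories that satisfy \eqref{cardy} without being rational or modular invariant, and theories that violate it (Sect.~\ref{S4}).

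Our main tool is reflection positivity with the associated transfer operators, in the tradition of \cite{OS,FILS}. We derive it for the torus from the Minkowskian axioms, using an identity of Buchholz, D'Antoni, and Longo \cite{BDL}. To control the limit, we show that a state of bounded local energy agrees locally with one of bounded total energy. This uses the non-commutative Beurling--Deny inequality, cf.\ \cite{Cip}; a related minimization of energy appears in \cite{CF}. From it we derive local energy bounds for time-smeared fields with polynomial energy bounds of any degree. Such bounds were obtained in \cite{CTW} for chiral primary fields with energy bounds of optimal degree.

\subsection{Organization of the paper}

Sect.~\ref{S2} fixes the setting. The two theorems are stated in Sect.~\ref{S3}, applied in Sect.~\ref{S4}, and proved in Sect.~\ref{S5}. Sect.~\ref{S6} discusses what remains open. Estimates for unbounded operators are in Appendix~\ref{SA}.

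\section{Prerequisites}\label{S2}

Circles of different lengths are identified by rescaling. We take $L=2\pi$ unless stated otherwise.

\subsection{Conformal and gauge transformations}

The Hilbert space $\cH$ carries unitary positive-energy representations of two commuting copies of the Virasoro and $\mathfrak u(1)$-current algebras. As in \cite{M},
\[
T_\pm(x)=\frac1{2\pi}\sum_n\ee^{\pm\ii nx}\Bigl(L_n^\pm-\frac c{24}\delta_{n,0}\Bigr),\qquad
J_\pm(x)=\frac1{2\pi}\sum_n\ee^{\pm\ii nx}J^\pm_n ,
\]
with $c>0$ and $[J_n^\pm,J_{-n}^\pm]=\kappa n$. A theory without a current is included by setting $J_\pm=0$ and $\kappa=0$. Let
\[
E=L_0^++L_0^-,\qquad Q=J_0^++J_0^-,\qquad \cD=\bigcap_n\operatorname{Dom}(E^n),
\]
and write $T_\pm(f)=\int fT_\pm$ and $T(f)=T_+(f)+T_-(f)$.

The smeared fields are bounded relative to $E$, and their real linear combinations are essentially self-adjoint on $\cD$. The operators $\mp\ii T_\pm$ and $\mp\ii J_\pm$ generate projective representations $U_\pm(f)$ of lifted diffeomorphisms and $V_\pm(h)$ of periodic real functions. These are bounded on each $\operatorname{Dom}(E^n)$ \cite{GW,TL}. Conjugation by $U(f)=U_+(f)U_-(f)$ and $V(h)=V_+(h)V_-(h)$ gives, respectively,
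\begin{equation}\label{rules}
\begin{aligned}
T_\pm(x)&\to f'(x)^2T_\pm(f(x))-\tfrac c{24\pi}\{f(x),x\},& J_\pm(x)&\to f'(x)J_\pm(f(x)),\\
T_\pm(x)&\to T_\pm(x)+h'(x)J_\pm(x)+\tfrac\kappa{4\pi}h'(x)^2,& J_\pm(x)&\to J_\pm(x)+\tfrac\kappa{2\pi}h'(x),
\end{aligned}
\end{equation}
where $\{f,x\}$ is the Schwarzian derivative. We also use the Sugawara bound $(J_0^\pm)^2\le2\kappa L_0^\pm$, and that $T(f)$ is bounded below for smooth $f\ge0$ \cite{FH}.

\subsection{Local operators}

By a CFT we mean the above together with von Neumann algebras $\cA(I)$, one for each open non-dense interval $I$ of the circle at time zero, with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item \emph{Vacuum and Gibbs states.} The kernel of $E$ is spanned by a unit vector $\Omega$, and $\Tr\ee^{-sE}<\infty$ for $s>0$. We write $\Vac{\cO}=\langle\Omega,\cO\Omega\rangle$.
\item \emph{Locality and covariance.} The $\cA(I)$ increase with $I$, commute for disjoint intervals, and have $\Omega$ as a cyclic vector. The unitary $U_+(f_+)U_-(f_-)$ conjugates $\cA(I)$ into $\cA(\hat I)$ if $f_\pm(I)\subset\hat I$ for the lifted intervals, and $V_\pm(h)$ normalizes $\cA(I)$. If $f$ and $h$ are trivial outside $I$, then $U_\pm(f),V_\pm(h)\in\cA(I)$.
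\item \emph{Bisognano--Wichmann property.} The modular operator of $\cM=\cA((0,\pi))$ and $\Omega$ is $\Delta_\Omega=\ee^{-2\pi T(\sin)}$. For the modular conjugation $\Theta$, the map $\cO\mapsto\cO^\Theta=\Theta\cO\Theta$ sends $\cA(I)$ to $\cA(-I)$, $T_\pm(x)$ to $T_\pm(-x)$, and $J_\pm(x)$ to $-J_\pm(-x)$.
\item \emph{Split property.} If $\bar I\subset\hat I$, there is a type I factor between $\cA(I)$ and $\cA(\hat I)$.
\end{enumerate}
These are the usual properties of a two-dimensional conformal net, see \cite{KL}, together with the trace condition needed to define $\Neq{\cdots}$. They are not independent. For products of chiral conformal nets, (A3), (A4), and the trace condition are theorems \cite{BGL,MTW,HT}. We do not assume such a product form.\footnote{Fermionic theories are covered by taking graded-commuting field algebras for $\cA(I)$, with $\Theta$ acting as stated on their even parts. ``Local operator'' then means an even one, and the proofs are unchanged. Odd operators have zero expectation in all states considered.}

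Let $\cP(I)$ consist of the operators on $\cD$ that, along with their formal adjoints, preserve $\cD$, and whose closures are affiliated with $\cA(I_0)$ for some $\bar I_0\subset I$. Up to a slight enlargement of $I_0$, affiliation is equivalent to commuting with those elements of $\cA(I_0)'$ that preserve $\cD$ together with their adjoints; short time averages provide enough such elements. Hence $\cP(I)$ is a $*$-algebra. By the closed graph theorem, each of its elements is bounded by a power of $1+E$.

A \emph{local operator in $I$} is an element of $\cP(I)$, or of $\cA(I_0)$ with $\bar I_0\subset I$. This includes polynomials in $T_\pm$, $J_\pm$, and any local fields of the theory that obey polynomial energy bounds, primary or not, smeared in space and time.

\section{Infinite-volume recipe}\label{S3}

Given profiles on a circle of length $L$, set $\zeta=v\beta$ and $\alpha=\mu/v$, and define
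\begin{equation}\label{uk}
u(x)=\int_0^x\frac{\dd x'}{\zeta(x')},\qquad k(x)=\int_0^x\dd x'\,\alpha(x'),\qquad \ell=u(L),\qquad\theta=k(L).
\end{equation}
In the notation of \cite{M}, $\theta/\ell=\beta_0\mu_0$. The \emph{optical length} of an interval $I$ is the length of $u(I)$. Let
\[
\chi(u)=2\arctan\tanh(\pi u),\qquad \varphi=\chi\circ u .
\]
For a local operator $\cO$ in an interval $I\subset\R$ of length less than $L$, extend $\varphi|_I$ to a diffeomorphism onto the circle of length $2\pi$, extend $k|_I$ to a periodic function, and put
\begin{equation}\label{check}
\check\cO=U(\varphi)V(k)\,\cO\,V(k)^{-1}U(\varphi)^{-1}.
\end{equation}
By locality, this does not depend on the extensions. In particular, for a given smeared field, $\check\cO$ stays fixed when $L$ and the profiles outside the convex hull of $I\cup\{0\}$ are changed.

The time evolution needs no separate treatment. By \cite[Lemma~5.3]{M}, $\ee^{\ii Ht}$ acts as the conformal transformation that moves right and left movers from $x$ to $\tilde x^-$ and $\tilde x^+$, where $\int_x^{\tilde x^\pm}\dd x'/v(x')=\pm t$. A product $\cO_1(t_1)\ldots\cO_n(t_n)$ is thus itself a local operator, in an interval containing all these points.

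We divide the partition function by Cardy's prediction,
\begin{equation}\label{Z}
Z(\ell,\theta)=\exp\Bigl(-\frac{\pi c\ell}6-\frac{\kappa\theta^2}{2\pi\ell}\Bigr)\Tr\exp\Bigl(-\frac{2\pi}\ell\Bigl(E-\frac c{12}\Bigr)+\frac\theta\ell Q\Bigr),
\end{equation}
and write $Z(\ell)=Z(\ell,0)$. An \emph{infinite-volume limit at $m\in\R$} is any sequence of circles and profiles with $\ell\to\infty$ and $\theta/\ell\to m$.

\begin{theorem}\label{T1}
For any CFT and any $m\in\R$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Cardy's formula \eqref{cardy} holds at $\beta_0\mu_0=m$, i.e., $\ell^{-1}\log Z(\ell,m\ell)\to0$ as $\ell\to\infty$.
\item In every infinite-volume limit at $m$, $\Neq{\cO}\to\Vac{\check\cO}$ for all local operators $\cO$ with $\check\cO$ fixed.
\item In every infinite-volume limit at $m$, and for every $r>0$,
\[
\sup_{\cO}\,\bigl|\Neq{\cO}-\Vac{\check\cO}\bigr|\to0,
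\]
where $\cO$ ranges over local operators with $\|\cO\|\le1$ in intervals of optical length at most $r$.
\end{enumerate}
\end{theorem}

We will see that $Z(\ell)$ is non-increasing, so that $z=\lim_{\ell\to\infty}Z(\ell)$ exists.

\begin{theorem}\label{T2}
Suppose that $z>0$. Then \textnormal{(a)--(c)} hold for all $m$. Moreover, let $I$ have optical length $r$, and let $d=\ell-r$ be the optical length of its complement.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For all profiles and all bounded local operators $\cO$ in $I$,
\begin{equation}\label{bound}
\bigl|\Neq{\cO}-\Vac{\check\cO}\bigr|\le2\Bigl(\frac{Z(d)}z-1\Bigr)\|\cO\|.
\end{equation}
\item For $\cO\in\cP(I)$ with $\check\cO$ and $r$ fixed, the l.h.s.\ of \eqref{bound} is $O\bigl(\sqrt{Z(2d)-z}\bigr)$ as $\ell\to\infty$, uniformly in $\theta$.
\item Suppose that $\Tr\ee^{-2\pi\ell(E-c/12)}$ is invariant under $\ell\to1/\ell$, so that $Z(\ell)=\Tr\ee^{-2\pi\ell E}$ and $z=1$. Let $\Delta_1$ be the lowest non-zero eigenvalue of $E$. Then both bounds are $O(\ee^{-2\pi\Delta_1d})$. For every $r>0$, there is a fixed bounded $\check\cO$ such that, for $\theta=0$,
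\[
\ee^{2\pi\Delta_1\ell}\bigl(\Neq{\cO}-\Vac{\check\cO}\bigr)
\]
has a non-zero limit as $\ell\to\infty$.
\end{enumerate}
\end{theorem}

The bound \eqref{bound} does not depend on the size of $I$. It therefore remains useful at long times, as long as the light cones of the operators avoid a region of large optical length.

\begin{remark}\label{R1}
The profiles may also converge smoothly near $I$ instead of being constant along the sequence. For bounded operators, this follows from (c) and the strong continuity of $U$ and $V$. For fields, (b) says that their correlation functions converge as distributions. By the Banach--Steinhaus theorem, they can then be evaluated on convergent sequences of test functions.
\end{remark}

\section{Applications}\label{S4}

\subsection{Densities, currents, and correlation functions}

Assume (a). From \eqref{rules}, $\Vac{T_\pm}=-c/48\pi$, and $\Vac{J_\pm}=0$, we obtain
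\[
\Neq{T_\pm(x;t)}\to\frac{\kappa\mu(\tilde x^\mp)^2}{4\pi v(x)^2}-\frac c{24\pi}\bigl\{\ee^{2\pi u(\tilde x^\mp)},x\bigr\},\qquad
\Neq{J_\pm(x;t)}\to\frac{\kappa\mu(\tilde x^\mp)}{2\pi v(x)}
\]
as distributions. These are the formulas behind the transport results of \cite{M}, now without modular invariance.

For primary fields $\Phi_j$ with conformal weights $\Delta_j^\pm$ and $\mathrm U(1)$ weights $\tau_j^\pm$, the correlation function $\Neq{\prod_j\Phi_j(x_j;t_j)}$ converges to
\[
\prod_j\ee^{-\ii[k(\tilde x_j^-)\tau_j^+-k(\tilde x_j^+)\tau_j^-]}
\bigl[\partial_{x_j}\varphi(\tilde x_j^-)\bigr]^{\Delta_j^+}\bigl[\partial_{x_j}\varphi(\tilde x_j^+)\bigr]^{\Delta_j^-}
\Bigl\langle\prod_j\Phi_j\bigl(\varphi(\tilde x_j^-),\varphi(\tilde x_j^+)\bigr)\Bigr\rangle_{\mathrm{vac}},
\]
where $\partial_x\varphi(\tilde x^\pm)=2\pi/[v(x)\beta(\tilde x^\pm)\cosh2\pi u(\tilde x^\pm)]$.

\subsection{Sine-square deformation}

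Let $v(x)=v[1+g\cos(2\pi x/L)]$ with $L$, $\beta$, and $\mu$ constant. The diffeomorphisms in \eqref{old} degenerate as $g\to1^-$ \cite[Remark~3.3]{M}. On the other hand,
\[
\ell=\frac L{\beta v\sqrt{1-g^2}}\to\infty,\qquad\frac\theta\ell=\beta\mu .
\]
If (a) holds at $m=\beta\mu$, Remark~\ref{R1} shows that the Gibbs states converge in norm on every compact subinterval of $(-L/2,L/2)$. The limit is given by \eqref{new} with
\[
u(x)=\frac L{2\pi\beta v}\tan\frac{\pi x}L,\qquad k(x)=\beta\mu\,u(x).
\]
Thus the recipe is exact for the sine-square-deformed theory at finite $L$.

\subsection{Theories without modular invariance}

\begin{example}[Neutral free bosons]
Take the theory generated by $J_\pm$ alone, so that $c=1$ and $Q=0$. The transformation law of the Dedekind function gives
\[
Z(\ell,\theta)=\ell^{-1}\ee^{-\kappa\theta^2/2\pi\ell}\prod_{n\ge1}(1-\ee^{-2\pi n\ell})^{-2}.
\]
Here $z=0$, and the recipe holds if and only if $m=0$. Indeed, \eqref{old} gives
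\[
\Neq{J_\pm(x)}=\frac\kappa{2\pi v(x)}\Bigl(\mu(x)-\frac{\beta_0\mu_0}{\beta(x)}\Bigr),
\]
so the global constant $\beta_0\mu_0$ survives the limit.
\end{example}

\begin{example}[Virasoro theory]
For the theory generated by $T_\pm$ alone with $c>1$, the vacuum character gives $\log Z(\ell)=-\pi(c-1)\ell/6+o(\ell)$. The recipe therefore fails, even with constant profiles and no chemical potential.
\end{example}

\section{Main tools}\label{S5}

We construct a Hilbert space on which translation in space acts as a contraction semigroup. We then show that its low-lying states are almost M\"obius invariant. Under Cardy's formula, this forces every limit of the finite-volume states to be M\"obius invariant, and local compactness identifies the limit with the vacuum.

\subsection{Flattening the profiles}\label{S51}

We add to $G$ a constant that is the integral of a local density:
\begin{equation}\label{Ghat}
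\hG=G+\int\dd x\,\Bigl(\frac{\kappa\zeta\alpha^2}{2\pi}+\frac{c\,\zeta'^2}{24\pi\zeta}+\frac{\pi c}{6\zeta}\Bigr).
\end{equation}
With $g=2\pi u/\ell$ and $h=k-\theta u/\ell$, the rules \eqref{rules} give
\begin{equation}\label{flat}
U(g)V(h)\hG V(h)^{-1}U(g)^{-1}=\frac{2\pi}\ell\Bigl(E-\frac c{12}\Bigr)-\frac\theta\ell Q+\frac{\kappa\theta^2}{2\pi\ell}+\frac{\pi c\ell}6 .
\end{equation}
This is \cite[Lemma~5.4]{M} with the constant made explicit. In particular, $\Tr\ee^{-\hG}=Z(\ell,\theta)$.

We call local operators in $\chi(\R)=(-\pi/2,\pi/2)$ \emph{line operators} and measure their supports in the coordinate $u\in\R$. Each $\check\cO$ is a line operator. The translations $u\to u+r$ are M\"obius transformations, and we denote their action on line operators by $\sigma_r$. The map $A\mapsto A^\Theta$ acts on supports by $u\to-u$.

A \emph{word} $w$ is a finite family of line operators $A_i=\check\cO_i$, called letters, with imaginary times $0\le t_1\le\dots\le t_n<1$. Letters at equal times must have disjoint supports. The letters are either all bounded or all of class $\cP$. If they are supported in an interval of length less than $\ell$, define
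\begin{equation}\label{W}
W_{\ell,\theta}(w)=\Tr\bigl[\ee^{-(1-t_n)\hG}\cO_n\ee^{-(t_n-t_{n-1})\hG}\cdots\cO_1\ee^{-t_1\hG}\bigr].
\end{equation}
The product of words with disjoint supports is their union. We use \eqref{W} also for such products of words of the two kinds, with bounded letters to the left at equal times.

By \eqref{flat}, $W_{\ell,\theta}(w)$ depends on the profiles only through $\ell$ and $\theta$. It can thus be computed in the \emph{flat representation}, where $L=\ell$, $\zeta=1$, and $\alpha=\theta/\ell$. There, $\sigma_r$ acts by a rotation and a constant gauge transformation, both of which commute with $\hG$. Hence $W_{\ell,\theta}$ is translation invariant. A single operator is regarded as a word at time zero, so that
\[
\Neq{\cO}=\omega_{\ell,\theta}(\check\cO),\qquad\omega_{\ell,\theta}=W_{\ell,\theta}/Z(\ell,\theta).
\]

The line fields $S_\pm(u)=\chi'(u)^2[T_\pm(\chi(u))+c/48\pi]$ have zero vacuum expectation. In the flat representation, they correspond to the $\ell$-periodic fields $T_\pm-\alpha J_\pm+\kappa\alpha^2/4\pi-\pi c/12$, for which we use the same symbol. Then
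\begin{equation}\label{GS}
\hG=\int_0^\ell\dd u\,[S_++S_-]+\frac{\pi c\ell}3,\qquad[\hG,S_\pm(f)]=\mp\ii S_\pm(f').
\end{equation}
For $n=0,\pm1$, let $e_n(u)=\ee^{-2\pi nu}$ and $\delta_n^\pm A=\mp\ii[S_\pm(e_n),A]$, with $e_n$ cut off away from the support of $A$. These derivations generate the two M\"obius groups, and \eqref{rules} gives
\begin{equation}\label{dS}
\delta_1^\pm S_\pm(u)=e_1(u)\,[S_\pm'(u)-4\pi S_\pm(u)].
\end{equation}
A bounded line operator is \emph{smooth} if its orbit under these groups is smooth in norm. Smooth operators are of class $\cP$, and $\delta_n^\pm$ preserves smoothness. By averaging, any bounded line operator is a bounded strong limit of smooth ones with slightly larger support.

\subsection{Reflection positivity}

The $n\times n$ matrices with entries in $\cH$ carry the standard form of $\cM\otimes M_n(\mathbb C)$, with conjugation $(\Theta\xi)_{pq}=\Theta\xi_{qp}$. Its natural cone $\cC_n$ is the closure of the set of matrices $[\Delta_\Omega^{1/4}a_{pq}\Omega]$ with $a_{pq}\in\cM$ and $[a_{pq}]\ge0$. We recall three facts \cite{Haa}. The cone is invariant under $A\Theta A\Theta$ for $A$ in the algebra. Each normal positive functional is represented by exactly one vector in the cone. Each $\Theta$-fixed vector is a difference of two vectors in the cone whose supports, in the algebra and in its commutant, are orthogonal.

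Let $\gamma_s$ be conjugation by the M\"obius flow of $\cos x\,\partial_x$, which contracts $(0,\pi)$ to its midpoint. The identity of \cite[Sect.~3]{BDL}, applied to both chiralities, states that
\begin{equation}\label{BDL}
\ee^{-sE}\Delta_\Omega^{1/4}a\Omega=\Delta_\Omega^{1/4}\gamma_s(a)\Omega\qquad(a\in\cM,\ s\ge0).
\end{equation}

Call a finite array $(Y_{ij})$ of bounded operators \emph{positive} if $[\xi_{pq}]\mapsto[Y_{i_pi_q}\xi_{pq}]$ preserves $\cC_n$ for every list of indices $i_1,\ldots,i_n$, repetitions allowed. Entrywise products and strong limits of positive arrays are positive. The array $(a_ia_j^\Theta)$ is positive for $a_i\in\cM$. By \eqref{BDL}, so is the constant array $\ee^{-sE}$.

A \emph{half-profile} is a pair $(\zeta,\alpha)$ on $[0,\pi]$ that equals $(1,0)$ near both endpoints. Given half-profiles $(\zeta_i,\alpha_i)$, let $\hG_{ij}$ be \eqref{Ghat} for the profile equal to $(\zeta_i(x),\alpha_i(x))$ on $[0,\pi]$ and to $(\zeta_j(-x),-\alpha_j(-x))$ on $[-\pi,0]$.

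\begin{lemma}\label{Lpos}
\textnormal{(i)} The array $(\ee^{-t\hG_{ij}})$ is positive for $t\ge0$.
\textnormal{(ii)} If $(Y_{ij})$ is a positive array of trace-class operators, then the matrix $[\Tr Y_{ij}]$ is positive semi-definite.
\end{lemma}

\begin{proof}
(i) Since the constant in \eqref{Ghat} is a local integral, $\hG_{ij}=E+B_i+B_j^\Theta$ on $\cD$. Here the $B_i$ are self-adjoint, affiliated with $\cM$, and bounded relative to $E$. In particular, $|B_i|\le C(1+E)$.

Replace $B_i$ by $B_i^{(n)}=\max(B_i,-n)$, and let $\hG_{ij}^{(n)}$ be the resulting form sum. It has $\cD$ as a form core, so it is bounded below by $\inf\operatorname{spec}\hG_{ij}$. It converges to $\hG_{ij}$ on $\cD$, which is a core for $\hG_{ij}$ by \eqref{flat}. Thus the semigroups converge strongly. By the Trotter product formula for form sums \cite{RS}, $\exp(-t\hG_{ij}^{(n)})$ is a strong limit of products of the positive arrays $\ee^{-sE}$ and $\exp(-sB_i^{(n)})\exp(-sB_j^{(n)})^\Theta$.

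(ii) Scalars can be absorbed in the array, so it suffices to show that $\sum_{ij}\Tr Y_{ij}\ge0$. For $s>0$, choose a type I factor between $\gamma_s(\cM)$ and $\cM$. Let $e_{pq}$ be matrix units for it, and let $\rho$ be the density matrix of the vacuum on it. The maps
\[
K_1:\Delta_\Omega^{1/4}a\Omega\mapsto\rho^{1/4}\gamma_s(a)\rho^{1/4},\qquad
K_2:\rho^{1/4}y\rho^{1/4}\mapsto\Delta_\Omega^{1/4}y\Omega
\]
between $\cH$ and the Hilbert--Schmidt operators come from state-preserving embeddings. They therefore extend to contractions \cite{OP}, and they preserve the matrix cones. By \eqref{BDL}, $K_2K_1=\ee^{-sE}$. Hence
\[
\sum_{ij}\Tr[\ee^{-sE}Y_{ij}]=\lim_{n\to\infty}\sum_{ij}\sum_{p,q\le n}\langle e_{pq},K_1Y_{ij}K_2e_{pq}\rangle .
\]
The matrix with entry $e_{pq}$ at position $((i,p),(j,q))$ is positive. Each finite sum is thus an inner product of two positive Hilbert--Schmidt operators, and is non-negative. Now let $s\to0$.
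\end{proof}

Consider symbols $[s,\theta,w]$, where $s>0$, $\theta\in\R$, and $w$ is a word supported in $(0,s)$. On their span, define the sesquilinear form
\begin{equation}\label{OS}
\bigl\langle[s',\theta',w'],[s,\theta,w]\bigr\rangle=W_{s+s',\theta-\theta'}(w'^{\,\Theta}w),
\end{equation}
where $\Theta$ acts on the letters and leaves their times unchanged.

\begin{lemma}\label{LOS}
The form \eqref{OS} is positive semi-definite. In the Hilbert space $\cK$ that it defines, the words with bounded letters span a dense subspace, and so do those with letters of class $\cP$.
\end{lemma}

\begin{proof}
Given finitely many symbols, choose half-profiles with $\int_0^\pi\dd x/\zeta_i=s_i$ and $\int_0^\pi\dd x\,\alpha_i=\theta_i$. Multiply letters at equal times and insert identities, so that all words have the same distinct times. The matrix of \eqref{OS} is then $[\Tr Y_{ij}]$, where $Y_{ij}$ is a product of factors $\ee^{-t\hG_{ij}}$ and $\cO_i\cO_j^\Theta$. For bounded letters, Lemma~\ref{Lpos} applies.

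An unbounded $\cO_i$ can be truncated to the bounded operator $p_{i,n}\cO_i\in\cM$, where $p_{i,n}$ is the spectral projection of $|\cO_i^*|$ for $[0,n]$. By locality,
\[
(p_{i,n}\cO_i)(p_{j,n'}\cO_j)^\Theta=p_{i,n}\,p_{j,n'}^\Theta\,\cO_i\cO_j^\Theta\qquad\text{on }\cD .
\]
The projections tend strongly to $1$, and $\cO_i\cO_j^\Theta\ee^{-t\hG_{ij}}$ is trace class for $t>0$. The traces therefore converge as $n,n'\to\infty$. This proves positivity, and also that truncated words converge in $\cK$. In the same way, smooth approximations of bounded letters converge in $\cK$.
\end{proof}

\subsection{Ward identities and transfer operators}

For words with letters of class $\cP$, the trace \eqref{W} is smooth in the times on each closed simplex of a given ordering. Indeed, the letters and the semigroup act continuously on $\cD$, and at least one time step is bounded below. By locality, the trace is continuous when letters with disjoint supports exchange their order in time.

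For a test function $f$ supported in a gap between the other letters, define the insertion
\[
\Lambda_n^\pm[f]=\int_0^1\dd t\,\ee^{\mp2\pi\ii nt}\,S_\pm(fe_n)(t)\qquad(n=0,\pm1),
\]
where $(t)$ indicates the time of the letter. When $f$ is real with $\int f=1$, we simply write $\Lambda_n^\pm$. In the next lemma, factors are written in their \emph{spatial} order.

\begin{lemma}\label{LWard}
Inside $W_{\ell,\theta}$, the insertion $\Lambda_n^\pm$ depends only on the gap in which it is placed. For $b$ of class $\cP$ at time zero,
\begin{equation}\label{ward}
\Lambda_n^\pm b-b\Lambda_n^\pm=\delta_n^\pm b,\qquad\Lambda_1^\pm\Lambda_{-1}^\pm-\Lambda_{-1}^\pm\Lambda_1^\pm=-4\pi\Lambda_0^\pm .
\end{equation}
For smooth $a'$ and $a$ on the left and right of a gap,
\begin{equation}\label{gap}
W_{\ell,\theta}\bigl(a'(\Lambda_0^++\Lambda_0^-)a\bigr)=\partial_tW_{\ell+t,\theta}(a'\sigma_ta)\big|_{t=0}.
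\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff function with $\eta'$ supported in gaps of $w$. By \eqref{GS}, away from the times $t_i$ of the letters,
\[
\partial_t\Bigl[\ee^{\mp2\pi\ii nt}W_{\ell,\theta}\bigl(S_\pm(\eta e_n)(t)\,w\bigr)\Bigr]
=\mp\ii\,\ee^{\mp2\pi\ii nt}W_{\ell,\theta}\bigl(S_\pm(\eta'e_n)(t)\,w\bigr).
\]
The bracket is periodic in $t$ by cyclicity of the trace, and its jump at $t_i$ is given by the commutator with $A_i$. Integration over a period yields
\[
W_{\ell,\theta}(\Lambda_n^\pm[\eta']w)=\sum_i\ee^{\mp2\pi\ii nt_i}\,W_{\ell,\theta}\bigl(w|_{A_i\to\mp\ii[S_\pm(\eta e_n),A_i]}\bigr).
\]
If $\eta$ is supported in one gap, the r.h.s.\ vanishes, which is the first claim. Taking $\eta=1$ near the support of $b$ gives the first relation in \eqref{ward}.

For the second, take $\eta=1$ near the letter $S_\pm(fe_{-1})(t')$ and integrate over $t'$. The two phases cancel. By \eqref{dS}, the result is $-\Lambda_0^\pm[f']-4\pi\Lambda_0^\pm[f]$, and $\Lambda_0^\pm[f']$ vanishes by the first claim.

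Finally, in the flat representation, replace $\zeta=1$ by $1+\varepsilon f$ and keep $\alpha$ fixed. This adds $\varepsilon[S_+(f)+S_-(f)]$ and a scalar $O(\varepsilon^2)$ to $\hG$. It leaves $k$ and $\theta$ unchanged and shortens the optical length of the gap by $\varepsilon+O(\varepsilon^2)$. Duhamel's formula gives \eqref{gap}.
\end{proof}

Let $\Psi_{s,\theta}=[s,\theta,1]$. For bounded $b$ supported in $(0,r)$ and for $t\ge0$, define
\[
X_r(b)[s,\theta,w]=[r+s,\theta,b\,\sigma_rw],\qquad R_t[s,\theta,w]=[s+t,\theta,w]
\]
on words with bounded letters.

\begin{lemma}\label{LX}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Z(\ell,\theta)\le Z(\ell)$, and $Z(\ell)$ is non-increasing.
\item $X_r(b)$ and $R_t$ extend to operators on $\cK$ with $\|X_r(b)\|\le\|b\|$. The $R_t$ form a semigroup of self-adjoint contractions commuting with all $X_r(b)$, and $X_t(1)=\ee^{-tD}$ with $D\ge0$ self-adjoint.
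\item If $b$ is smooth and $n=\pm1$, then $\|\ee^{-tD}X_r(\delta_n^\pm b)\ee^{-tD}\|\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a finite linear combination of symbols $[s,\theta,a]$ with $a$ smooth at time zero. Define $\Lambda_n^\pm\psi\in\cK$ by placing the insertion between $0$ and $a$. Reflection turns $\Lambda_n^\pm$ into $\Lambda_{-n}^\pm$, so Lemma~\ref{LWard} gives
\begin{equation}\label{sl2}
\sum_\pm\bigl(\|\Lambda_{-1}^\pm\psi\|^2-\|\Lambda_1^\pm\psi\|^2\bigr)=-4\pi\,\partial_t\langle\psi,X_t(1)\psi\rangle\big|_{t=0}.
\end{equation}
The same definition and formula apply when each $a$ is a word of smooth letters, since Duhamel's formula in the proof of \eqref{gap} can be used in each time step. Such $\psi$ are dense in $\cK$.

(i) Since $\|\Psi_{s,\theta}\|^2=Z(2s)$, the first claim is the Cauchy--Schwarz inequality. For the second, take $\psi=\Psi_{\ell/2,0}$. As $S_\pm$ is $\ell$-periodic, moving $\Lambda_{-1}^\pm$ once around the circle gives
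\[
W_{\ell,0}(\Lambda_{-1}^\pm\Lambda_1^\pm)=\ee^{-2\pi\ell}\,W_{\ell,0}(\Lambda_1^\pm\Lambda_{-1}^\pm).
\]
Thus \eqref{sl2} reads $-4\pi Z'(\ell)=(1-\ee^{-2\pi\ell})\sum_\pm\|\Lambda_{-1}^\pm\psi\|^2\ge0$.

(ii) By translation invariance, $X=X_r(b)$ has the formal adjoint $X^\dagger=X_r(\sigma_rb^\Theta)$. For a combination $\xi$ of words with bounded letters, H\"older's inequality for traces and (i) give $\langle\xi,(X^\dagger X)^N\xi\rangle\le C_\xi\|b\|^{2N}$. Repeated use of the Cauchy--Schwarz inequality shows that
\[
\|X\xi\|^2\le\|\xi\|^{2-2/N}\langle\xi,(X^\dagger X)^N\xi\rangle^{1/N}\qquad(N=2,4,8,\ldots).
\]
Hence $\|X\|\le\|b\|$. The same argument applies to $R_t$, which is symmetric and commutes with $X$.

The $X_t(1)$ also form a semigroup of self-adjoint contractions. It is strongly continuous because every symbol lies in the range of $X_t(1)$ for some $t>0$. By truncation, the defining formulas for $R_t$, and for $X_r(b)$ with $b$ smooth, also hold on words with letters of class $\cP$.

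(iii) Since $e_n(u+t)=\ee^{-2\pi nt}e_n(u)$, Lemma~\ref{LWard} gives
\begin{align}
\Lambda_n^\pm\ee^{-tD}\psi&=\ee^{-t(D+2\pi n)}\Lambda_n^\pm\psi,\label{shift}\\
\langle\psi',X_r(\delta_n^\pm b)\psi\rangle&=\langle\Lambda_{-n}^\pm\psi',X_r(b)\psi\rangle-\ee^{-2\pi nr}\langle\psi',X_r(b)\Lambda_n^\pm\psi\rangle.\label{comm}
\end{align}
Let $\nu$ be the spectral measure of $D$ in $\psi$. Let $\nu_n$ be the sum over chiralities of the spectral measures of $D+2\pi n$ in $\Lambda_n^\pm\psi$. Apply \eqref{sl2} to $\ee^{-tD}\psi$ and use \eqref{shift}. Uniqueness of the Laplace transform gives
\[
\dd\nu_{-1}(\lambda)=\dd\nu_1(\lambda)+4\pi\lambda\,\dd\nu(\lambda).
\]
The measure $\nu_1$ is supported in $[2\pi,\infty)$. Therefore
\begin{equation}\label{small}
\nu_{\pm1}([-\varepsilon,\varepsilon])\le4\pi\varepsilon\|\psi\|^2\qquad(0<\varepsilon<2\pi).
\end{equation}

In \eqref{comm}, replace $\psi$ and $\psi'$ by $q(D)\psi$ and $q(D)\psi'$, where $q$ is a linear combination of decaying exponentials. Write $\Lambda_n^\pm q(D)\psi$ as $q(D+2\pi n)\Lambda_n^\pm\psi$. By uniform approximation, the resulting identity extends to all $q\in C_0([-2\pi,\infty))$. Choose $0\le q\le1$ supported in $[-\varepsilon,\varepsilon]$ with $q(0)=1$. Then \eqref{small} gives
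\[
\|q(D)X_r(\delta_n^\pm b)q(D)\|\le(1+\ee^{2\pi r})\sqrt{4\pi\varepsilon}\,\|b\|.
\]
Since $\|\ee^{-tD}(1-q(D))\|\to0$ and $\varepsilon$ is arbitrary, (iii) follows.
\end{proof}

\subsection{Local compactness}

Fix a smooth $0\le f_1\le1$, supported in $(0,\pi)$ and equal to $1$ on $[\pi/4,3\pi/4]$. Set $f_0(x)=1-f_1(x)-f_1(-x)$. Then $f_0+f_1$ equals $1$ near $[0,\pi]$ and is supported in $[-\pi/4,5\pi/4]$. Define the local energy
\[
F=T(f_0+f_1)+C_0,
\]
with $C_0$ so large that $F\ge1$.

\begin{lemma}\label{LC}
There is a constant $C$ such that, for every unit vector $\psi\in\cD$, some unit vector $\xi$ defines the same state on $\cM$ and satisfies
\[
\|(1+E)^{1/2}\xi\|^2\le C\langle\psi,F\psi\rangle .
\]
\end{lemma}

\begin{proof}
Let $\xi,\xi'\in\cC_1$ represent the states of $\psi$ and $\Theta\psi$ on $\cM$. Write the $\Theta$-fixed matrix
\[
\Xi=\begin{pmatrix}0&\psi\\ \Theta\psi&0\end{pmatrix}
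\]
as $\Xi_+-\Xi_-$, with $\Xi_\pm\in\cC_2$ of orthogonal supports. The vector $\Xi_++\Xi_-$ defines the same functional on $\cM\otimes M_2(\mathbb C)$ as $\Xi$. By uniqueness, it equals $\operatorname{diag}(\xi,\xi')$.

Let $\zeta=f_0+\varepsilon(1-f_0)$ and $Y=\ee^{-tT(\zeta)}$. This operator commutes with $\Theta$, and it preserves $\cC_2$ by Lemma~\ref{Lpos}(i). Thus $\langle\Xi_+,Y\Xi_-\rangle\ge0$, which is the inequality
\[
\langle\xi,Y\xi\rangle+\langle\xi',Y\xi'\rangle\ge2\langle\psi,Y\psi\rangle .
\]
Both sides equal $2$ at $t=0$. Letting $t\to0$, we find that $\xi$ and $\xi'$ lie in the form domain of $T(\zeta)$, which is that of $E$, and that
\[
T(\zeta)[\xi]+T(\zeta)[\xi']\le2T(\zeta)[\psi]
\]
for the quadratic forms. Now let $\varepsilon\to0$. Since $T(f_0)$ is bounded below, $T(f_0)[\xi]\le2T(f_0)[\psi]+C'$.

The operator $T(f_1)$ is affiliated with $\cM$, so $T(f_1)[\xi]=T(f_1)[\psi]$. Its reflection has the same expectation in $\xi$, because $\Theta\xi=\xi$. Adding the three terms gives $T(1)[\xi]\le2T(f_0+f_1)[\psi]+C'$, and $T(1)=E-c/12$.
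\end{proof}

The following consequence is proved in Appendix~\ref{SA}.

\begin{lemma}\label{Lunif}
Fix $r>0$, and let $\ell\ge2r+1$ with $\theta/\ell$ in a bounded set.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The states $\omega_{\ell,\theta}$ on $\cA(\chi((0,r)))$ form a relatively compact set in norm.
\item For each line operator $A$ of class $\cP$ supported in $(0,r)$, the numbers $\omega_{\ell,\theta}(A)$ are bounded.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{T1}}

\emph{(a) implies (c).} Consider an infinite-volume limit at $m$. The functions
\[
m'\mapsto\ell^{-1}\log Z(\ell,m'\ell)+\kappa m'^2/2\pi
\]
are convex. For $\ell\ge1$, they are locally uniformly bounded: above by Lemma~\ref{LX}(i), and below by the vacuum term in \eqref{Z}. They are therefore locally uniformly Lipschitz, and (a) gives $\log Z(\ell,\theta)=o(\ell)$ along the sequence.

Let $b$ be smooth, self-adjoint, and supported in $(0,r)$, and let $a=\delta_n^\pm b$ with $n=\pm1$. We first show that $\omega_{\ell,\theta}(a)\to0$. Given $\varepsilon>0$, Lemma~\ref{LX}(iii) provides $t$ such that $\|X_p(\sigma_ta)\|\le\varepsilon$, where $p=r+2t$. Write $\ell=Np+2s$ with $1\le2s<1+p$. For real $\lambda$ with $|\lambda|\|a\|\le1/2$,
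\[
W_{\ell,\theta}\Bigl(\prod_{i=0}^{N-1}\sigma_{ip+t}(1+\lambda a)\Bigr)
=\bigl\langle\Psi_{s,0},X_p(1+\lambda\sigma_ta)^N\Psi_{s,\theta}\bigr\rangle\le Z(1)\,\ee^{N|\lambda|\varepsilon}.
\]
The factors on the left are positive and commute. By Jensen's inequality, translation invariance, and $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, the l.h.s.\ is at least
\[
Z(\ell,\theta)\exp\bigl(N\lambda\,\omega_{\ell,\theta}(a)-N\lambda^2\|a\|^2\bigr).
\]
Take logarithms and divide by $N$. Using both signs of $\lambda$, we obtain
\[
\limsup|\omega_{\ell,\theta}(a)|\le\varepsilon+|\lambda|\|a\|^2 .
\]
Hence $\omega_{\ell,\theta}(a)\to0$. By linearity and translation invariance, $\omega_{\ell,\theta}(\delta_n^\pm b)\to0$ for every smooth line operator $b$.

By Lemma~\ref{Lunif}(i), any subsequence has a further subsequence that converges in norm on the algebra of $(-r,r)$. Its limit $\omega$ is normal. Let $\gamma'_t$ be conjugation by the unitaries $U_t$ that implement the flow of $-\sin x\,\partial_x$. In the coordinate $u$, this vector field is $(4\pi)^{-1}(e_1-e_{-1})\partial_u$, and it contracts $(-r,r)$. The preceding paragraph thus shows that
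\[
\omega(\gamma_t'b)=\omega(b)\qquad(t\ge0)
\]
for smooth $b$ supported in $(-r,r)$.

By \eqref{BDL}, rotated by $\pi/2$, $U_t$ tends weakly to the projection onto $\Omega$. For $y,y'$ in the commutant of the algebra of $(-r,r)$, it follows that
\[
\langle y'\Omega,\gamma_t'(b)y\Omega\rangle=\langle y^*y'\Omega,U_tb\Omega\rangle\to\langle y'\Omega,y\Omega\rangle\Vac{b}.
\]
Such vectors are dense, so $\gamma_t'b\to\Vac{b}1$ weakly. Normality gives $\omega(b)=\Vac{b}$. Every limit point therefore agrees with the vacuum on the algebra of any smaller interval. By translation invariance, this proves (c).

\emph{(c) implies (b).} Let $A=\check\cO$ be of class $\cP$, and let $A_n=A\,1_{[0,n]}(|A|)$. Then
\[
|\omega_{\ell,\theta}(A-A_n)|\le n^{-1}\omega_{\ell,\theta}\bigl((A^*A)^2\bigr)^{1/2}\le C/n
\]
by Lemma~\ref{Lunif}(ii), and the same estimate holds in the vacuum. Apply (c) to $A_n$ and let $n\to\infty$.

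\emph{(b) implies (a).} Let $\int f=1$, and consider the line operator
\[
A=\sum_\pm\int\dd u\,f(u)\bigl[S_\pm(u)+m\,\chi'(u)J_\pm(\chi(u))\bigr],
\]
for which $\Vac{A}=0$. In the flat representation, the current in $A$ corresponds to $J_\pm-\kappa\theta/2\pi\ell$. Differentiating \eqref{Z} and using translation invariance, we find
\[
\frac{\dd}{\dd\ell}\log Z(\ell,m\ell)=\omega_{\ell,m\ell}(A).
\]
By (b), this tends to zero, and integration gives (a). \qed

\subsection{Proof of Theorem~\ref{T2}}

Since $z>0$, (a) holds at $m=0$. As $Q^\Theta=-Q$, Jensen's inequality and Lemma~\ref{LX}(i) give
\[
\ee^{-\kappa\theta^2/2\pi\ell}Z(\ell)\le Z(\ell,\theta)\le Z(\ell).
\]
By Theorem~\ref{T1}, it follows that $W_{\ell,\theta}(A)\to z\Vac{A}$ at \emph{fixed} $\theta$, for every line operator $A$.

The $R_t$ decrease strongly to a projection $P$ that commutes with all $X_r(b)$. By \eqref{OS},
\begin{equation}\label{P}
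\langle\Psi_{s',\theta'},P[s,\theta,A]\rangle=z\Vac{A},\qquad\|(1-P)\Psi_{s,\theta}\|^2=Z(2s)-z .
\end{equation}
After a translation, $A=\check\cO$ is supported in $(0,r)$.

(i) For bounded $A$,
\[
W_{\ell,\theta}(A)-z\Vac{A}=\bigl\langle(1-P)\Psi_{d/2,0},X_r(A)(1-P)\Psi_{d/2,\theta}\bigr\rangle .
\]
Its modulus is at most $(Z(d)-z)\|A\|$. For $A=1$, this says that $|Z(\ell,\theta)-z|\le Z(d)-z$. The two estimates together give \eqref{bound}. They also show that $Z(\ell,\theta)\to z$ uniformly in $\theta$, so that (a) holds for all $m$.

(ii) Subtracting a scalar, we may assume that $\Vac{A}=0$. Then
\begin{equation}\label{asym}
W_{\ell,\theta}(A)=\bigl\langle(1-P)\Psi_{d,-\theta},[r,0,A]\bigr\rangle .
\end{equation}
The claim follows from \eqref{P} and the Cauchy--Schwarz inequality.

(iii) If $N_1$ is the multiplicity of $\Delta_1$, then $Z(d)-1\sim N_1\ee^{-2\pi\Delta_1d}$, which gives the upper bounds. The vectors $\xi_d=\ee^{2\pi\Delta_1d}(1-P)\Psi_{d,0}$ satisfy
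\[
\langle\xi_d,\xi_{d'}\rangle=\ee^{2\pi\Delta_1(d+d')}[Z(d+d')-1]\to N_1\qquad(d,d'\to\infty),
\]
so they converge to some $\xi\in\cK$. By \eqref{asym}, $\ee^{2\pi\Delta_1d}\,\omega_{\ell,0}(A)\to\langle\xi,[r,0,A]\rangle$ whenever $\Vac{A}=0$.

Take $A=S_+(f)+S_-(f)$ with $\int f=1$. Then $W_{\ell,0}(A)=Z'(\ell)\sim-2\pi\Delta_1N_1\ee^{-2\pi\Delta_1\ell}$, so the limit is non-zero. Truncations of $A$, with their vacuum expectations subtracted, converge to $[r,0,A]$ in $\cK$. The limit is therefore non-zero for a bounded operator as well. \qed

\section{Concluding remarks}\label{S6}

We have shown that one number, the free energy density, decides whether the infinite-volume dynamics of inhomogeneous CFT is given by vacuum correlation functions. The exchange of space and imaginary time, which is usually postulated, was replaced by the space $\cK$. This space exists in every CFT, and the proofs never need to identify it with a space built from $\cH$.

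When Cardy's formula fails, Lemma~\ref{Lunif} still shows that every infinite-volume limit has a subsequence along which all local expectations converge, and that the limiting state is locally normal. We have not proved that this state is independent of the subsequence. Nor do we have a rate of convergence when Cardy's formula holds but $z=0$. For the neutral free bosons, the error in the energy density is of order $1/\ell$, so no exponential bound is possible in that generality.

\appendix

\section{Uniform bounds}\label{SA}

This appendix proves Lemma~\ref{Lunif}. We bound a time-averaged field by a power of the local energy $F$, and then bound the moments of $F$.

\subsection{Local energy bounds}

\begin{lemma}\label{LA1}
Let $A\in\cP((0,\pi))$ be symmetric. Let $g$ be a real test function with sufficiently small support around $0$ and with $\|g^{(j)}\|_1\le C^{j+1}(j!)^2$ for all $j$. Then $A_0=\int\dd t\,g(t)\ee^{\ii tE}A\ee^{-\ii tE}$ satisfies $\|A_0\psi\|\le C'\|F^N\psi\|$ on $\cD$ for some $C'$ and $N$.
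\end{lemma}

\begin{proof}
Define $A_j$ as $A_0$, with $g^{(j)}$ in place of $g$. These operators are symmetric, belong to $\cP((0,\pi))$, and satisfy $\ii[E,A_j]=-A_{j+1}$. There is an integer $p\ge1$ such that
\[
\|A_j\psi\|\le M_j\|(1+E)^p\psi\|,\qquad M_j=C_1^{j+1}(j!)^2,\quad C_1\ge1 .
\]
Put $\varepsilon=1/(2p)$. Operator monotonicity gives $|A_j|^{2\varepsilon}\le M_j^{2\varepsilon}(1+E)$. Since $|A_j|$ is affiliated with $\cM$, Lemma~\ref{LC} turns this into
\begin{equation}\label{frac}
\||A_j|^\varepsilon\psi\|\le CM_j^\varepsilon\langle\psi,F\psi\rangle^{1/2}.
\end{equation}

For $0<\eta\le1/2$, let $F_\eta=(1-\eta)F+\eta(1+E)$, so that $F_\eta\ge1$ and $F_\eta\ge F/2$. Up to a constant, $F_\eta$ is $T(\zeta)$ with $\zeta>0$ and $\zeta=1$ near $[0,\pi]$. Hence $\ii[F_\eta,A_j]=-A_{j+1}$. By \eqref{flat}, its powers define the same domains as those of $1+E$. With $N=p+1$, the numbers
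\[
\Gamma_j=\max\bigl(1,\|A_0F_\eta^{-N}\|,\ldots,\|A_jF_\eta^{-N}\|\bigr)
\]
therefore satisfy $\Gamma_j\le C_\eta M_j$. We must bound $\Gamma_0$ independently of $\eta$.

Commuting $F_\eta^N$ through $A_j$ gives $\|A_j^2\psi\|\le2^N\Gamma_{j+N}^2\|F_\eta^{2N}\psi\|$. H\"older's inequality for the spectral measure of $|A_j|$ gives
\[
\|A_j\psi\|^{2-\varepsilon}\le\||A_j|^\varepsilon\psi\|\,\|A_j^2\psi\|^{1-\varepsilon}.
\]
Let $\psi$ be a unit vector in the spectral subspace of $F_\eta$ for $[\lambda,2\lambda)$. Together with \eqref{frac}, these estimates yield
\[
\|A_j\psi\|\le CM_j\Gamma_{j+N}^{\,q}\lambda^{N'},\qquad q=\frac{2-2\varepsilon}{2-\varepsilon}<1,\qquad N'=\frac{1/2+2N(1-\varepsilon)}{2-\varepsilon},
\]
with $C$ independent of $j$ and $\eta$. Since $N\varepsilon>1/2$, we have $N'<N$. Summing over $\lambda=1,2,4,\ldots$ thus gives $\Gamma_j\le CM_j\Gamma_{j+N}^{\,q}$. By iteration,
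\[
\log\Gamma_0\le\sum_{i<n}q^i\log(CM_{iN})+q^n\log(C_\eta M_{nN}).
\]
As $\log M_j=O(j\log j)$, the series converges and the last term vanishes as $n\to\infty$. Hence $\|A_0\psi\|\le C'\|F_\eta^N\psi\|$ uniformly in $\eta$, and we let $\eta\to0$.
\end{proof}

\subsection{Moments of the energy-momentum tensor}

Work in the flat representation with $\ell\ge1$ and $\theta/\ell$ bounded, and write $\omega$ for its Gibbs state. Call a family of functions on the circles $\R/\ell\mathbb Z$ \emph{admissible} if each derivative, including the zeroth, is bounded in $L^1$ uniformly in $\ell$. Each derivative is then also uniformly bounded in $L^\infty$.

\begin{lemma}\label{LA2}
The expectation in $\omega$ of a product of operators $S_\pm(f_i)$ with admissible $f_i$ is bounded uniformly in $\ell$ and $\theta$.
\end{lemma}

\begin{proof}
The operators $P_\pm=\ell^{-1}\int_0^\ell S_\pm$ commute with each other and with $\hG$. By the Sugawara bound, they are uniformly bounded below. Lemma~\ref{LX}(i) and the vacuum term in \eqref{Z} give
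\[
\omega(\ee^{\hG/2})=\ee^{\pi c\ell/4}Z(2\ell,\theta)/Z(\ell,\theta)\le\ee^{C\ell}.
\]
By Jensen's inequality, $\omega(\ee^{\hG/2\ell})\le\ee^C$. In view of \eqref{GS}, all joint moments of $P_\pm$ are bounded.

We reduce to this case by a recursion of the type used in \cite{Zhu}. Cyclicity of the trace and \eqref{GS} give
\begin{equation}\label{rec}
\omega(S_\pm(f)B)=\Bigl(\int f\Bigr)\omega(P_\pm B)+\omega([S_\pm(f^\sharp),B]).
\end{equation}
Here $f^\sharp$ is obtained from $f$ by removing the constant mode and dividing the coefficient of $\ee^{\ii qu}$ by $1-\ee^{\pm q}$.

The function $q(1-\ee^{\pm q})^{-1}(1+q^2)^{-2}$ belongs to $H^1(\R)$, so it is the Fourier transform of an integrable function. Periodizing that function shows that $(f^\sharp)'$ is admissible whenever $f$ is. Since $f^\sharp$ has mean zero, it is uniformly bounded. Consequently, for admissible $f_1$, both $[S_\pm(f^\sharp),S_\pm(f_1)]$ and $[S_\pm(f^\sharp),P_\pm]$ equal $S_\pm$ of an admissible function plus a bounded scalar.

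Now consider products of factors $S_\pm(f_i)$ and $P_\pm$, and give these weights $2$ and $1$. Leading factors $P_\pm$ can be moved cyclically to the end. Then \eqref{rec} expresses the expectation through products of smaller total weight. Induction completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{Lunif}}

Represent $\omega_{\ell,\theta}$ by profiles on the circle of length $2\pi$ with $(\zeta,\alpha)=(\pi/r,0)$ near $[-\pi/4,5\pi/4]$. This is possible since $\ell>2r$. The map \eqref{check} then identifies $(0,\pi)$ with $(0,r)$ independently of $\ell$ and $\theta$. Moreover, $\check F$ is a constant plus $S_+(f)+S_-(f)$ for a fixed test function $f$. By Lemma~\ref{LA2}, all moments $\Neq{F^n}$ are bounded.

(i) The eigenvectors of $\hG$ lie in $\cD$. Apply Lemma~\ref{LC} to each of them and mix the results with the Gibbs weights. This gives a density matrix $\rho$ that agrees with $\Neq{\cdots}$ on $\cM$ and satisfies $\Tr[\rho E]\le C$. Since $E$ has compact resolvent, such density matrices form a compact set in trace norm.

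(ii) It suffices to treat symmetric $\cO\in\cP((0,\pi))$. By locality, $[\hG,\cdot\,]=(\pi/r)[E,\cdot\,]$ on $\cP((0,\pi))$. Hence $\Neq{\ee^{\ii tE}\cO\ee^{-\ii tE}}$ is constant for small $t$. Choose a Gevrey bump function $g$ as in Lemma~\ref{LA1} with $\int g=1$, and let $\cO_0$ be the corresponding time average. Then
\[
|\Neq{\cO}|=|\Neq{\cO_0}|\le C'\Neq{F^{2N}}^{1/2},
\]
which is bounded. \qed

\end{document}
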